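\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{Exact price fluctuations in a two-component market\\ with aggressive speculators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A market of producers and speculators, in the form of the grand-canonical minority game, is solved beyond its phase transition. We prove that its steady states are Gibbs states and obtain their volatility from three scalar equations, at every learning rate. Convergence to a steady state is proved for an explicit range of learning rates. For numerous speculators with a sharp participation rule we also find the volatility and the capital flow on both sides of the transition, without assuming a steady state. In this limit the minimum of the price fluctuations lies exactly at the transition, and the speculators gain most at half the critical aggressivity.
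\end{abstract}

\section{Introduction}

Markets are among the collective systems for which statistical physics supplies minimal models. In the model of Slanina and Zhang \cite{sz}, producers trade according to fixed patterns, while speculators exploit these patterns and abstain when they perform badly. Simulations showed that the speculators damp the price fluctuations, that a transition occurs when they grow aggressive, and that the fluctuations are smallest near the transition.

One line of later work placed this mechanism in the minority game \cite{cz}. The gains of both groups were computed, and that of the speculators was found to have a maximum \cite{cmz,ccmz}. For the resulting grand-canonical game, replicas and generating functionals give the transition line and the phase in which the price stays predictable \cite{cm,cdmp}. The volatility in that phase is obtained by treating the speculators as independent.

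Beyond the transition the speculators are correlated, and much less is known. For the plain minority game, Marsili and Challet \cite{mc} derived a Gibbs distribution of the scores with a self-consistent temperature. They relied on a diffusion approximation which they did not prove, and evaluated the volatility by Monte Carlo sampling and to first order in the learning rate. Coolen and Heimel \cite{ch} showed that this diffusion matrix is incomplete. Their exact dynamical equations involve unknown functions of two times and, to our knowledge, have not been solved in this phase. For the batch game the leading behavior for very many players is known \cite{hc}.

The question is whether the aggressive phase has an exact solution, and whether the minimum is really tied to the transition. Our starting observation is that a trading step is asymptotically an over-relaxation step, as in Adler's Monte Carlo method \cite{adler}. It therefore preserves a Gibbs measure even when it is large, and no diffusion approximation is needed.

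This measure is of the Shcherbina--Tirozzi type \cite{st,tal}. Its free energy for Gaussian patterns was recently determined in \cite{ccm}, where uniqueness of the solution of the self-consistency equations is left open. We prove the uniqueness needed here. To exclude other steady states we adapt an entropy argument of Ascolani, Lavenant and Zanella \cite{alz}.

\section{Description of the two-component model}

We use the model of \cite{cm} with zero participation threshold. Compared with \cite{sz}, the information is random, the payoff is linear, and there is no selection of players or influx of capital.

There are $P$ states of information and $N=nP$ speculators. In state $\mu$ the producers have net demand $\Omega_\mu$, and the strategy of speculator $i$ prescribes the action $a_i^\mu$. The $\Omega_\mu$ are standard Gaussian and the $a_i^\mu=\pm1$ are fair signs, all independent and quenched. Each speculator has a score $y_i$, initially zero. One step consists of the following operations.

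\medskip
{\it (i)} A state $\mu$ is drawn uniformly. Each speculator is active, independently, with probability $p_i=p(y_i)=1/(1+e^{-y_i})$.

{\it (ii)} The logarithm of the price changes by
$A=\Omega_\mu+\delta P^{-1/2}\sum_{i\ {\rm active}}a_i^\mu$.

{\it (iii)} Every score changes by $-g\,a_i^\mu A/\sqrt P$.
\medskip

Here $\delta$ is the aggressivity, equal to $n_p^{-1/2}$ in the notation of \cite{cm}, and $g$ is the learning rate. The limit $g\to\infty$ gives a sharp participation rule, like that of \cite{sz}.

For a quantity $O(j)$ at step $j$ we write
\[
\overline O=\lim_{t\to\infty}\lim_{P\to\infty}\frac1{tP}\sum_{j<tP}\E\,O(j).
\]
Statements about such limits hold for both upper and lower limits. The volatility is $\sigma^2=\overline{A^2}$. The producers lose capital at the rate $J=\overline{\Omega_\mu A}$, and the speculators gain it at the rate $J-\sigma^2$.

The dynamics has a convex potential. Put $M_{i\mu}=-a_i^\mu/\sqrt P$. Then $y=Mx$, where $x\in\mathbb R^P$ starts at zero and each step adds $gA$ to $x_\mu$. Let $f(y)=\log(1+e^y)$ and
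\[
V(x)=\delta\sum_if(y_i)-\Omega\cdot x,\qquad F=-\nabla V,\qquad
v(x)=\frac1P\sum_ip_i(1-p_i).
\]
Given $x$ and $\mu$, the variable $A$ has mean $F_\mu$ and variance $\delta^2v$. Moreover $\partial_\mu^2V=\delta v$ for every $\mu$. We say that the market {\it settles} at a constant $v_*$ if $\overline{|v-v_*|}=0$.

\section{Results}

Let $z$ be standard Gaussian with distribution function $\Phi$. For $n>2$ define $\delta_c$ by
\begin{equation}\label{dc}
\Phi(1/\tau_c)=\tfrac12+\tfrac1n,\qquad \delta_c^{-2}=n\,\E(\tau_cz-1)^+ .
\end{equation}
This is the transition line of \cite{cm,cdmp}. Put $f_b(y)=bf(y/b)$ for $b>0$, and $f_0(y)=y^+$. Let
\[
\ell(h)=-\log\E\,e^{-f_b(h+\sqrt\chi z)},\qquad \phi=\ell'.
\]
With $\phi$ and $\phi'$ evaluated at $h=\sqrt q\,z$, consider
\begin{equation}\label{rs}
n\chi\,\E\phi'=1,\qquad q=\chi^2\left(\delta^{-2}+n\,\E\phi^2\right).
\end{equation}
For $\delta>\delta_c$ these equations have exactly one solution (Lemma~\ref{scalar}). It defines
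\[
\Sigma(b)=n\,\E\,\phi(1-\phi)+\frac1\chi,\qquad v_b=\frac{b\,\Sigma(b)}{1+b}.
\]
Finally, for $0<\kappa\le1$ let $\pi=\pi_{b,\kappa}$ have density proportional to $e^{-U}$, where $U=(b/\delta)V+\kappa b^2|x|^2/2$. Its averages are denoted by $\langle\cdot\rangle$.

\begin{theorem}\label{main}
Let $n>2$, $\delta>\delta_c$ and $g>0$. The equation
\begin{equation}\label{root}
g\,\delta\,b\,\Sigma(b)=2
\end{equation}
has a root $b>0$, and all its roots tend to zero as $g\to\infty$.

(a) Every root gives a steady state. If $x$ is initially drawn from $\pi_{b,\kappa}$, then $\E|v-v_b|\to0$ and $\E A^2\to\delta^2\Sigma(b)$ as $P\to\infty$ and then $\kappa\to0$. This holds uniformly over the first $tP$ steps, for every $t$.

(b) If the market started from zero scores settles at $v_*$, then $v_*=v_b$ for a root $b$, and
\begin{equation}\label{vol}
\sigma^2=\delta^2n\,\E\,\phi(1-\phi)+\frac{\delta^2}{\chi}.
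\end{equation}

(c) If $g\delta<8/[1+(1+\sqrt n)^2]$, the root is unique and the market does settle.
\end{theorem}

In the Gibbs state the participation frequencies $\langle p_i\rangle$ are distributed as $\phi(\sqrt qz)$. The first term of (\ref{vol}) is thus the volatility of independent speculators used in \cite{cm,cdmp}. The second, strictly positive term is the exact contribution of their correlations.

The next result covers both phases and does not assume that the market settles. The weight of the speculators is measured by $\xi=n\delta/\sqrt{2\pi}$. Expanding (\ref{dc}) puts the transition at $\xi=1+O(1/n)$.

\begin{theorem}\label{many}
Let $n>2$ and $\delta>0$. In the limit $g\to\infty$, up to errors of at most $C(\xi+\xi^2)/\sqrt n$ with an absolute constant $C$,
\[
J=(1-\xi)^+,\qquad
\sigma^2=\begin{cases}(1-\xi)^2,&\xi\le1,\\ \xi^2-1,&\xi\ge1.\end{cases}
\]
\end{theorem}

For large $n$ the minimum of the volatility therefore lies within $O(n^{-1/4})$ of the transition. The producers alone would give $\sigma^2=1$, so in the limit speculators stabilize the price precisely when $\xi<\sqrt2$. Their gain is $\xi(1-\xi)$ before the transition and $1-\xi^2$ after it.

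In the proofs, positive constants $c,C$ may depend on $n,\delta,g,b$. Any other dependence is shown by a subscript. We use the standard Poincar\'e, logarithmic Sobolev and transport inequalities for strongly log-concave measures \cite{bgl}.

\paragraph{The scalar equations.}

\begin{lemma}\label{scalar}
For $n>2$, $\delta>\delta_c$ and $b\ge0$, Eqs.~(\ref{rs}) have a unique solution, continuous in $b$. If the first equation is replaced by $n\chi\E\phi'=1-\kappa\chi$, all solutions converge to it as $\kappa\to0$.
\end{lemma}

\begin{proof}
Let $[\cdot]$, $\Var$ and $\Cov$ refer to the density proportional to $e^{-w}$, where $w(y)=(y-h)^2/2\chi+f_b(y)$. Differentiation gives
\begin{equation}\label{id}
\begin{gathered}
\phi=[f_b']=(h-[y])/\chi,\qquad \phi'=[f_b'']-\Var f_b',\\
\chi\phi'=\Cov(y,f_b')=1-\Var y/\chi\in[0,1],\qquad 2\partial_\chi\ell=\phi'-\phi^2 .
\end{gathered}
\end{equation}
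Put $\tau=\sqrt q/\chi$, $G_1=n\chi\E\phi'-1$ and $G_2=\tau^2-\delta^{-2}-n\E\phi^2$. We count the zeros of $(G_2,G_1)$ in the $(\tau,\chi)$ plane.

Since $0<\phi<1$, we have $G_2<0$ for $\tau\le1/\delta$ and $G_2>0$ for $\tau^2\ge\delta^{-2}+n$. For $\chi\le1$ the density of $y$ is at most $C/\sqrt\chi$. As $\int f_b''=1$, it follows that $G_1\to-1$ when $\chi\to0$.

When $\chi\to\infty$, Laplace's method and convexity give $\phi(\chi s)\to\min(1,s^+)$. Using $\chi\E\phi'=\E(z\phi)/\tau$, we get
\[
G_1\to n(\Phi(1/\tau)-\tfrac12)-1,\qquad
G_2+\tau^2G_1\to n\E(\tau z-1)^+-\delta^{-2}.
\]
In this limit $G_1\le0$ implies $\tau\ge\tau_c$, and hence $G_2>0$. So for large $\chi$ no point has both $G_2=0$ and $G_1\le0$.

These bounds are locally uniform in $b$. They confine all solutions, also those with $\kappa>0$, to a compact rectangle around which $(G_2,G_1)$ has winding number one. It remains to show that the Jacobian is nonzero and has the same sign at all zeros. Uniqueness then follows, and compactness gives the other claims.

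Define
\[
\Psi=\tfrac12\log\chi+\frac q{2\chi}+\frac\chi{2\delta^2}-n\E\,\ell(\sqrt qz).
\]
Then $2\partial_q\Psi=-G_1/\chi$ and $2(\partial_q-\partial_\chi)\Psi=G_2$. It suffices to prove that at each critical point the Hessian of $\Psi$ takes both signs. By (\ref{rs}) and $\chi\phi'\le1$,
\[
2(\partial_q-\partial_\chi)^2\Psi=\frac1{\chi^2}+\frac{2q}{\chi^3}-n\E(\phi'^2+2\phi^2\phi')\ge\frac2{\chi\delta^2}>0 .
\]
Along the curve $(s^2q,s\chi)$, $\Psi$ equals $\frac12(1-n)\log s-n\E L(s)$ plus an affine function, where
\[
L(s)=-\log\int e^{-(y-sh)^2/2s\chi-f_b(y)}dy,\qquad
L''(1)=\frac{[y^2]}\chi-\frac{\Var y^2}{4\chi^2}.
\]
We bound the variance by the method of \cite{cfm}. Let $\psi$ be the solution of $w'\psi-\psi'=y^2-[y^2]$ with polynomial growth. It is not constant. Integration by parts gives $\Var y^2=2[y\psi]=[\psi'^2]+[w''\psi^2]$. Since $w''\ge1/\chi$ and the density is not Gaussian, the Poincar\'e inequality is strict: $[\psi'^2]>\Var\psi/\chi$. Hence
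\[
\Var y^2<4[y][\psi]-\frac{[\psi]^2}\chi+4\Cov(y,\psi)-\frac{2\Var\psi}\chi
\le4\chi[y]^2+2\chi\Var y .
\]
Thus $L''(1)>(1-\chi\phi')/2$, and $n\E L''(1)>(n-1)/2$ by (\ref{rs}). The second derivative of $\Psi$ along the curve is negative.
\end{proof}

\paragraph{The Gibbs state.}
The next lemma follows the cavity method of \cite[Ch.~3]{tal}.

\begin{lemma}\label{gibbs}
For $n>2$, $\delta>\delta_c$ and $b>0$, we have $\E\langle x_\mu^4\rangle\le C_\kappa$ and
\[
\lim_{\kappa\to0}\limsup_{P\to\infty}\E\left\langle|v-v_b|+\big|b^2|x|^2/P-q-\chi\big|\right\rangle=0 .
\]
\end{lemma}

\begin{proof}
In this proof put $u=bx$ and $y=Mu$, so that $U=\sum_if_b(y_i)-\Omega\cdot u/\delta+\kappa|u|^2/2$.

The marginal of $u_\mu$ is $\kappa$-strongly log-concave. Its logarithmic derivative at zero is $\Omega_\mu/\delta-\sum_iM_{i\mu}\langle f_b'(y_i)\rangle_{u_\mu=0}$. These averages are bounded and independent of column $\mu$. So the derivative, and with it $u_\mu$, has all moments bounded uniformly in $P$.

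Let $O$ be $v$, $|u|^2/P$, or the overlap $u\cdot u'/P$ of two replicas. Add $\theta PO$ to the exponent of the two-replica measure, and call its partition function $Z_\theta$. For small $|\theta|$ this measure remains strongly log-concave (for $O=v$, use $|p'''|\le p'$). By the Poincar\'e inequality, $\E\,\partial_\theta^2\log Z_\theta\le C_\kappa P$.

Removing row $i$ changes $\log Z_\theta$ by at most $C(1+\langle|y_i|+|y_i'|\rangle_{\rm cav})$, by Jensen's inequality. Here the cavity measure is independent of that row. The Efron--Stein inequality for the rows and the Poincar\'e inequality for $\Omega$ give $\Var\log Z_\theta\le C_\kappa P$. Comparing $\langle O\rangle$ with $\log(Z_\theta/Z_0)/\theta P$ yields
\[
\E\langle|O-\E\langle O\rangle|\rangle\le C_\kappa\left(\theta+\frac1{\theta\sqrt P}\right).
\]
So the three quantities concentrate. Along a subsequence, denote the limit of the overlap by $q$ and that of $|u|^2/P$ by $q+\chi$.

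The same argument applies without row $i$. The limits are the same, since restoring the row multiplies the density by at most $\exp\langle f_b(y_i)\rangle_{\rm cav}$, which is tight. By Lyapunov's central limit theorem, the values of $y_i$ in any finite number of cavity replicas become Gaussian, with variance $q+\chi$ and covariance $q$. So the cavity law of $y_i$ tends to $N(\sqrt qz,\chi)$, and its law under $\pi$ tends to $[\cdot]$ with $h=\sqrt qz$. The bound $\E\langle y_i^2\rangle\le C_\kappa$ gives uniform integrability.

Integration by parts in $u$ gives $\langle(u-u')\cdot\nabla U(u)\rangle=P$ and $\langle u'\cdot\nabla U(u)\rangle=0$. Integration by parts in $\Omega$ gives $\E\,\Omega\cdot\langle u\rangle/P\to\chi/\delta$. In the limit,
\[
n\E\Cov(y,f_b')+\kappa\chi=1,\qquad n\E([y]\phi)-\chi/\delta^2+\kappa q=0 .
\]
The first equation forces $\chi>0$. By (\ref{id}) and $\E(h\phi)=q\E\phi'$, these are the modified equations of Lemma~\ref{scalar}.

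Finally, $bf_b''=f_b'(1-f_b')$ and (\ref{id}) give
\[
(1+1/b)\,[f_b'(1-f_b')]=\phi(1-\phi)+\phi'.
\]
Thus the limit of $v$ tends to $v_b$ as $\kappa\to0$.
\end{proof}

\begin{lemma}\label{conf}
Let $n>2$ and $\delta>\delta_c$. With probability tending to one, $V(x)\ge c\sqrt P|x|$ for all $x$, and $\nabla^2V\ge c_r$ on every ball $|x|\le r\sqrt P$.
\end{lemma}

\begin{proof}
With probability tending to one, $\|M\|\le C$ and $\sum_i|(Mx)_i|\ge c\sqrt P|x|$ for all $x$. The latter holds for random signs whenever $N/P$ is a constant above one \cite{lprtv}. By Cauchy--Schwarz, this lower bound survives the deletion of any $\epsilon N$ terms, for a small fixed $\epsilon$ and a smaller $c$.

On the ball, all but $\epsilon N$ scores obey $|y_i|\le C_r$. Since $\nabla^2V=\delta M^T{\rm diag}(p'(y_i))M$, the second claim follows by Cauchy--Schwarz.

For the first, take $b=1$. By Lemma~\ref{gibbs}, $\langle|x|^2\rangle\le CP$ with probability tending to one, for small $\kappa$. Hence all but $\epsilon N$ of the $\langle p_i\rangle$ lie in $[c,1-c]$. The identity $\langle\nabla U\rangle=0$ reads $\Omega/\delta=M^T\langle p\rangle+\kappa\langle x\rangle$. Therefore
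\[
V(x)/\delta\ge\sum_i(y_i^+-\langle p_i\rangle y_i)-C\kappa\sqrt P|x|\ge(c-C\kappa)\sqrt P|x| ,
\]
and we choose $\kappa$ small.
\end{proof}

It follows that $v\ge c_r$ on the ball, and that the moments of $|x|/\sqrt P$ under $\pi$ are bounded uniformly in $\kappa$. Convexity gives $\langle U\rangle-U(0)\le\langle x\cdot\nabla U\rangle=P$. So $\langle|x|\rangle\le C\sqrt P$ and $v_b\ge c$, uniformly in $b\ge1$. Thus the continuous function $b\Sigma(b)=(1+b)v_b$ vanishes only at $b=0$ and diverges as $b\to\infty$. This proves the claims about the roots of (\ref{root}).

\paragraph{Gaussian trading noise.}
From now on expectations are restricted to typical disorder. This means $\|M\|=1+\sqrt n+o(1)$, $|\Omega|^2/P=1+o(1)$, and the event of Lemma~\ref{conf} if $\delta>\delta_c$. The complement contributes nothing, since $\E(A^2|x)\le C(1+\|M\|^2+|\Omega|^2/P)$ is uniformly integrable.

Then $|F|\le C\sqrt P$. With $I=(x-x')\cdot(\nabla V(x)-\nabla V(x'))$, we also have
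\begin{equation}\label{coco}
|F(x)-F(x')|^2\le\frac{\delta\|M\|^2}4I,\qquad
\big(\sqrt{v(x)}-\sqrt{v(x')}\big)^2\le\frac I{4\delta P}.
\end{equation}
The first bound holds because $0\le\nabla^2V\le\delta\|M\|^2/4$. For the second, $|(\sqrt{p'})'|\le\sqrt{p'}/2$ gives $(\sqrt{p'(y)}-\sqrt{p'(y')})^2\le(y-y')(p(y)-p(y'))/4$, and we sum over speculators. In particular $F$, $\sqrt{Pv}$ and $\sqrt P\,v$ are $C$-Lipschitz.

We repeatedly compare two chains which update the same coordinate. Let $\Delta$ be their difference. Suppose that at step $j$ their increments differ in mean square by at most $C\E|\Delta|^2/P+\epsilon_j$. Then $\E|\Delta_{j+1}|^2\le(1+C/P)\E|\Delta_j|^2+2\epsilon_j$, so for $j\le tP$
\begin{equation}\label{gron}
\E|\Delta_j|^2\le e^{Ct}\Big(\E|\Delta_0|^2+2\sum_{l<tP}\epsilon_l\Big).
\end{equation}

Let $X$ start at zero and follow the rule
\begin{equation}\label{gauss}
X_\mu\to X_\mu+g\big(F_\mu(X)+\delta\sqrt{v(X)}\,z\big),
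\end{equation}
with a fresh $z$ at each step. The true noise $A-F_\mu$ has bounded variance and is a sum of independent terms of size at most $\delta/\sqrt P$. By the central limit theorem it can be coupled to $\delta\sqrt{v(x)}z$ with mean square error $o(1)$, uniformly in $x$. By (\ref{gron}), $\E|x-X|^2=o(P)$ for fixed $t$. So we may replace $x$ by $X$.

\begin{lemma}\label{mom}
During the first $tP$ steps, $\E X_\mu^4+\E F_\mu(X)^4\le C_t$. If $\delta>\delta_c$, then also $|X|^2/P\le C+\zeta$ throughout, where $\E\zeta^2\to0$ as $P\to\infty$.
\end{lemma}

\begin{proof}
Let $X^\nu$ be the chain which skips all updates of coordinate $\nu$. It is independent of $\Omega_\nu$ and of column $\nu$, so $\E F_\nu(X^\nu)^4\le C$. Put $D=|X-X^\nu|^2$. By the Lipschitz bounds, the possible increases of $D$, summed over $\mu\ne\nu$, are at most $CD(1+z^2)$. After a step with $\mu=\nu$, $D$ is at most $C(D+F_\nu(X^\nu)^2+z^2)$. Hence $\E D_{j+1}^2\le(1+C/P)\E D_j^2+C/P$. The first claim follows, since $X_\nu^2\le D$ and $F$ is Lipschitz.

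Convexity gives $X\cdot F\le V(0)-V(X)$. By Lemma~\ref{conf}, the drift of $Q=|X|^2/P$ is then at most $(C-c\sqrt Q)/P$ per step. By the first claim its martingale part has variance at most $C_t/P$. Doob's inequality gives the second claim.
\end{proof}

Since $|\partial_\mu^3V|\le C/\sqrt P$, Taylor's formula and Lemma~\ref{mom} give the mean change of $V$ in one step:
\begin{equation}\label{energy}
\E(V_{j+1}-V_j)=\E\left[-g\frac{|F|^2}P+\frac{g^2\delta v}2\Big(\frac{|F|^2}P+\delta^2v\Big)\right]+o(1).
\end{equation}

\paragraph{Over-relaxation.}
Fix $v_*$ with $k=g\delta v_*\in(0,2)$, and put $b=2/k-1$. Equation (\ref{root}) then says exactly that $v_*=v_b$. Let $x^\circ$ be $x$ with coordinate $\mu$ set to zero. The linear rule
\begin{equation}\label{ou}
x_\mu\to(1-k)x_\mu+gF_\mu(x^\circ)+g\delta\sqrt{v_*}\,z
\end{equation}
is an Ornstein--Uhlenbeck step with correlation $1-k$. It preserves the Gaussian law $\gamma$ with mean $F_\mu(x^\circ)/\delta v_*$ and variance $1/bv_*$.

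Let $m_\mu(x)=|v(x)-v_*|+\min(1,|x_\mu|/\sqrt P)$. Integrating $\partial_\mu^2V=\delta v$, we obtain
\begin{equation}\label{rem}
\begin{aligned}
F_\mu(x)&=F_\mu(x^\circ)-\delta v_*x_\mu+O(|x_\mu|m_\mu),\\
U(x)&=-\log\gamma(x_\mu)+(\text{a function of }x^\circ)+R_\mu(x),
\end{aligned}
\end{equation}
where $|R_\mu|\le Cx_\mu^2(\kappa+m_\mu)$ and $|\partial_\mu R_\mu|\le C|x_\mu|(\kappa+m_\mu)$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take a root $b$ and $v_*=v_b$. We construct a chain $W$ whose law is $\pi$ at all times. Map $W_\mu$ monotonically from its conditional law given $W^\circ$ to $\gamma$, apply (\ref{ou}), and map back.

By the transport and logarithmic Sobolev inequalities for $\gamma$, each of the two maps has mean square displacement at most $(bv_*)^{-2}\E\langle(\partial_\mu R_\mu)^2\rangle$. By (\ref{rem}), Lemma~\ref{gibbs} and the moment bounds on $|x|/\sqrt P$, the chain $W$ thus obeys (\ref{gauss}) with an error of mean square $\epsilon$. Here $\epsilon\to0$ as $P\to\infty$ and then $\kappa\to0$.

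Start $x$ and $W$ at the same point. By (\ref{gron}), $\E|x-W|^2/P\to0$. The identity $\langle|\nabla U|^2\rangle=\langle\sum_\mu\partial_\mu^2U\rangle$ gives $\E\langle|F|^2\rangle/P\to\delta^2v_b/b$. Therefore $\E A^2\to\delta^2v_b(1+1/b)=\delta^2\Sigma(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Lemmas~\ref{conf} and \ref{mom} give $v_*>0$ and $\E|V|\le CP$. So the time average of (\ref{energy}) vanishes:
\[
(2-k)\,\overline{|F|^2/P}=k\delta^2v_*.
\]
Hence $k<2$ and $\sigma^2=\delta^2v_*(1+1/b)$, with $b=2/k-1$. It remains to prove $v_*=v_b$.

{\it Comparison with the linear rule.} Fix a small $\lambda$ and put $\kappa=\lambda^2$, $\eta=\exp(-\lambda^{-4})$. Among the first $tP$ steps choose a window of $\lambda^{-2}P$ steps on which $\E|v(X)-v_*|=o(1)$. In this proof $o(1)$ denotes a term whose average over the window vanishes as $P\to\infty$ and then $t\to\infty$.

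At the start of the window let $Y$ be $X$ plus independent $N(0,\eta^2)$ noise in each coordinate. Afterwards $Y$ follows (\ref{ou}), with the same $\mu$ and $z$ as $X$. With $\Delta=Y-X$, Lemma~\ref{mom} gives
\[
\frac1P\sum_\mu Y_\mu^2m_\mu(Y)^2\le C\Big(\frac{|\Delta|^2}P+(v(X)-v_*)^2+\zeta+\frac1{P^2}\sum_\mu X_\mu^4\Big).
\]
By (\ref{rem}) and (\ref{gron}),
\begin{equation}\label{close}
\E|\Delta|^2/P+\E(v(Y)-v_*)^2\le C\eta^2e^{C/\lambda^2}+o(1)\le\lambda^4+o(1).
\end{equation}

{\it Decay of entropy.} Given the disorder, let $\rho$ be the law of $Y$ at some step. It has a smooth positive density. Let $K$ be its relative entropy with respect to $\pi$. Let $D_\mu\ge0$ be the mean relative entropy of the conditional law of $Y_\mu$, given $Y^\circ$, with respect to $\gamma$. By (\ref{rem}), an operation on coordinate $\mu$ alone changes $K$ and $D_\mu+\E R_\mu$ by the same amount.

We use two such operations. The first is (\ref{ou}), which contracts $D_\mu$ by the factor $(1-k)^2$. The second is taken from \cite{alz}. Let $T$ be the increasing triangular (Knothe--Rosenblatt) map from $\rho$ to $\pi$, and replace $Y_\mu$ by $(1-\lambda)Y_\mu+\lambda T_\mu(Y)$.

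Let $s$ be the value of the coordinate before or after either operation. Then
\[
|R_\mu|\le Cs^2\big(\kappa+|v(Y)-v_*|\big)+C\vartheta(s)+C\vartheta(Y_\mu),\qquad
\vartheta(s)=\min\big(s^2,|s|^3/\sqrt P\big).
\]
Average this over $\mu$. The first term has mean at most $C\lambda^2+o(1)$, by (\ref{close}), Cauchy--Schwarz and the bounds on $|X|^2/P$ and $|T|^2/P$. Each of $s$ and $Y_\mu$ is the sum of a variable with fourth moment bounded in $P$ (Lemmas~\ref{gibbs} and \ref{mom}) and one of mean square at most $C\lambda^4+o(1)$. As $\vartheta(s+s')\le8|s|^3/\sqrt P+8s'^2$, the total mean of $|R_\mu|$ is at most $C\lambda^2+o(1)$.

Since $\partial_\mu^2U\le C$ and the logarithm is concave, the second operation changes $K$ by at most
\[
\lambda\,\E\big[\partial_\mu U(Y)(T_\mu-Y_\mu)-\log\partial_\mu T_\mu\big]+C\lambda^2\E(T_\mu-Y_\mu)^2 .
\]
Since $T$ is triangular, change of variables gives $-K=\E[U(T)-U(Y)-\sum_\mu\log\partial_\mu T_\mu]$. So these changes sum over $\mu$ to at most $-\lambda(K+B)+C\lambda^2\E|T-Y|^2$, where
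\[
B=\E\big[U(T)-U(Y)-\nabla U(Y)\cdot(T-Y)\big]\ge0 .
\]
From here on we average also over the disorder. No operation makes $D_\mu$ negative, so
\[
\frac1P\sum_\mu D_\mu\ge\lambda\frac{K+B}P-C\lambda^2-o(1).
\]
Applying the first operation, and convexity of relative entropy for the random choice of $\mu$, we get
\begin{equation}\label{rec}
K_{j+1}\le K_j-k(2-k)\lambda\frac{K_j+B_j}P+C\lambda^2+o(1).
\end{equation}

{\it Identification of $v_*$.} The initial smoothing and Lemma~\ref{conf} give $K\le CP\log(1/\eta)=CP\lambda^{-4}$ at the start. By (\ref{rec}), at the middle of the window
\[
K/P\le C\lambda^{-4}e^{-c/\lambda}+C\lambda+o(1)\le C\lambda+o(1).
\]
Summing (\ref{rec}) over the second half shows that $B/P$ averages there to at most $C\lambda+o(1)$.

Both $Y$ and $T(Y)$ lie in the ball of radius $r\sqrt P$, except with probability $C/r^2$. There the integrand of $B$ is at least $c_r|T-Y|^2$, by Lemma~\ref{conf}. So on average
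\[
\E|v(Y)-v(T)|\le C_r\sqrt\lambda+C/r^2+o(1).
\]
Let $\lambda\to0$ and then $r\to\infty$. Since $T(Y)$ has law $\pi$, Lemma~\ref{gibbs} and (\ref{close}) give $v_*=v_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Take any root and run its chain $W$ with the same $\mu$ and $z$ as $X$. The difference $\Delta=X-W$ obeys $\E|\Delta|^2\le CP$. Expanding the square and using (\ref{coco}),
\[
\E|\Delta_{j+1}|^2-\E|\Delta_j|^2\le-\frac gP\,\E\Big[\Big(2-\frac{g\delta}4(\|M\|^2+1)\Big)I_j\Big]+C\sqrt\epsilon .
\]
The coefficient of $I_j$ is bounded below by a positive constant, by assumption. So the average of $\E I/P$ over $tP$ steps is at most $C/t+C\sqrt\epsilon$. By (\ref{coco}) and Lemma~\ref{gibbs}, the market settles at $v_b=2/[g\delta(1+b)]$. This value determines $b$, so the root is unique.
\end{proof}

\paragraph{Capital flow and the minimum.}

\begin{proof}[Proof of Theorem~\ref{many}]
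Let $\Lambda(u)=\delta\sum_i(Mu)_i^+$. Symmetrization and the contraction principle \cite[Thm.~4.12]{lt} give
\[
\E\sup_{|u|=1}|\Lambda(u)-\E\Lambda(u)|^2\le16\delta^2N.
\]
By the Berry--Esseen bound in $L^1$, $\E\Lambda(u)=\xi\sqrt P|u|+O(\sqrt P\max_\mu|u_\mu|)$. So for all $u$
\begin{equation}\label{ball}
\big|\Lambda(u)-\xi\sqrt P|u|\big|\le\xi\varepsilon\sqrt P|u|+C\sqrt P\max_\mu|u_\mu|,
\end{equation}
where $\varepsilon$ depends only on the disorder and $\E\varepsilon^2\le32\pi/n$.

Let $S=\Omega-F(X)=\delta M^Tp$. By Lemma~\ref{mom}, the last term of (\ref{ball}) is $o(P)$ in mean for $u=\Omega,X,S$. We have $S\cdot u\le\Lambda(u)$ for all $u$. Since $y^+-yp(y)\le\min(1,|y|\sqrt{p'(y)})$, also
\begin{equation}\label{low}
S\cdot X\ge\Lambda(X)-C\min\big(P,|X|\sqrt{Pv}\big).
\end{equation}
In this proof $C$ does not depend on $g$.

First condition on the disorder and put $\alpha=(1-\xi+\xi\varepsilon)^+$. By (\ref{ball}) and (\ref{low}), $Q=\E|X|^2/P$ grows by at most $(2g\alpha\sqrt Q+C_g+o(1))/P$ per step. After $tP$ steps, $\sqrt Q\le g\alpha t+C_g\sqrt t+o(1)$. The accumulated loss of the producers is $\Omega\cdot X/g$, so $|J|\le\alpha$. Their mean loss per step is also $\Omega\cdot F/P\ge1-\xi(1+\varepsilon)-o(1)$. Averaging over the disorder,
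\[
|J-(1-\xi)^+|\le\xi\,\E\varepsilon .
\]

The growth bound and $|V|\le CP+C\sqrt P|X|$ show that the time average of (\ref{energy}) is at most $Cg$. Hence $\overline{v^2}\le C/g$.

From $|S|^2\le\Lambda(S)$ we get $|S|/\sqrt P\le\xi(1+\varepsilon)+o(1)$. For $|X|\ge\sqrt P$, (\ref{low}) gives $|S|/\sqrt P\ge\xi(1-\varepsilon)-C\sqrt v-o(1)$. For $|X|<\sqrt P$ we have $v\ge c$, so the same bound holds with a larger $C$. Thus, as $g\to\infty$, $\overline{|S|^2/P}$ differs from $\xi^2$ by at most $\xi^2\E(2\varepsilon+\varepsilon^2)$.

Finally, expanding $|F|^2=|\Omega-S|^2$,
\[
\sigma^2=\overline{|S|^2/P}+2J-1+\delta^2\overline v .
\]
As $g\to\infty$ this equals $\xi^2-1+2(1-\xi)^+$ within the stated error.
\end{proof}

\section{Conclusions}

The steady states of the aggressive phase are equilibrium states, with a temperature $\delta/b=g\sigma^2/2$ set by the volatility itself. This proves, for the grand-canonical game, the picture proposed in \cite{mc}, and replaces its Monte Carlo evaluation by Eqs.~(\ref{rs})--(\ref{vol}).

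For numerous speculators with a sharp rule, the closeness of the minimum and the transition observed in \cite{sz} becomes an exact coincidence. At the same point the capital flow from the producers stops. The total gain of the speculators peaks at half that aggressivity, so the two groups benefit together only up to $\xi=1/2$.

The results concern the model of Section 2, with the thermodynamic limit taken before the long-time limit. Outside the range of Theorem~\ref{main}(c), we have not excluded persistent oscillations of $v$, nor proved that (\ref{root}) has a single root.

\end{document}
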